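\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\newcommand{\hK}{\widehat{K}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}
\title{On K\"ahler structures of small covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We prove two results on K\"ahler structures of small covers, in all dimensions.
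    \begin{enumerate}
        \item A small cover over a product of polygons is K\"ahler if and only if it is factor-compatible. This is the converse of a theorem of Choi.
        \item A small cover over an arbitrary simple polytope, with torsion-free fundamental group, is homotopy equivalent to a compact K\"ahler manifold if and only if it is a factor-compatible small cover over a product of polygons. In particular, this classifies the aspherical K\"ahler small covers.
    \end{enumerate}
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
    A projective toric manifold is K\"ahler, and its real locus is a Lagrangian submanifold. It is much less common for the real locus to carry a K\"ahler structure of its own. We study this phenomenon in the following larger class of manifolds, where $\Z_2=\Z/2\Z$.

    \begin{definition}[\cite{DJ91}]
        Let $P$ be a simple $d$-polytope. A \emph{small cover} over $P$ is a closed $d$-manifold on which $\Z_2^d$ acts with quotient $P$, the action being modelled locally on the sign changes of $\R^d$.
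    \end{definition}

    The small covers over cubes are the \emph{real Bott manifolds}. Ishida \cite{Ish11} determined which of them are K\"ahler. He showed that, for them, being K\"ahler is equivalent to being symplectic, and also to being \emph{cohomologically symplectic}, that is, to having a class of degree two with nonzero top power.

    An even-dimensional cube is a product of squares. For products of arbitrary polygons, Choi \cite{Ch26b} introduced a linear condition on a small cover, called \emph{factor-compatibility} (Definition~\ref{def:fc}), and proved that it makes the small cover diffeomorphic to a smooth projective variety. In dimension four he proved the converse, and he also showed that symplectic small covers of that dimension are aspherical \cite{Ch26a}. The obstructions used there come from the theory of symplectic four-manifolds. In higher dimensions the converse is left open in \cite{Ch26b}. We consider its K\"ahler form, together with the general problem behind it.

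    \begin{question}\label{que:converse}
        Must a K\"ahler small cover over a product of polygons be factor-compatible?
    \end{question}

    \begin{question}\label{que:polytope}
        Can a simple polytope other than a product of polygons support a K\"ahler small cover?
    \end{question}

    For symplectic structures, Question~\ref{que:polytope} has a positive answer already among aspherical four-manifolds \cite{Ch26a}. For K\"ahler structures, the closest earlier results concern fundamental groups. Dimca, Papadima and Suciu \cite{DPS09} determined the K\"ahler right-angled Artin groups. Py \cite{Py13} proved that if a Coxeter group is commensurable with a K\"ahler group, then each of its infinite irreducible factors is Euclidean or virtually a surface group. Py's theorem restricts which \emph{pairs} of facets of $P$ can meet. It gives no information on the intersections of three or more facets, and it does not distinguish between different small covers over the same polytope.

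    We answer Question~\ref{que:converse} affirmatively. We answer Question~\ref{que:polytope} negatively for all small covers with torsion-free fundamental group, hence for all aspherical ones, and also for all polytopes in which at most three facets meet every other facet. These results form Theorem~\ref{thm:classification}, and they need only a homotopy equivalence with a K\"ahler manifold. They are deduced from Theorem~\ref{thm:structure}, which holds for every simplicial complex. Its proof compares the decomposition of cohomology into sign characters with the positivity properties of holomorphic one-forms. One consequence is that Ishida's examples are the only K\"ahler manifolds with torsion-free fundamental group among the real loci of projective toric manifolds (Corollary~\ref{cor:toric}).

    Two things are not decided here. One is the symplectic form of Question~\ref{que:converse} in dimensions at least six. The other is Question~\ref{que:polytope} when the fundamental group has torsion and at least four facets meet all the others. Example~\ref{ex:quadric} shows that this case, taken up to homotopy, runs into the existence problem for fake quadrics with finite fundamental group.

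    Section~\ref{sec:spaces} fixes the notation for small covers and real moment-angle complexes, and Section~\ref{sec:weights} describes their cohomology. Section~\ref{sec:kahler} contains two lemmas on compact K\"ahler manifolds. We prove the structure theorem in Section~\ref{sec:structure}, and give the classification and the examples in Section~\ref{sec:classification}.

\section{Small covers and real moment-angle complexes}\label{sec:spaces}
    Let $K$ be a simplicial complex with vertex set $[m]=\{1,\dotsc,m\}$. For $I\subseteq[m]$, we write $K_I$ for the full subcomplex on $I$. A \emph{cycle} is the boundary complex of a polygon, and $\ast$ denotes the join. The \emph{real moment-angle complex} of $K$ is the connected cubical complex
    \[
        \RZ_K=\bigl\{x\in[-1,1]^m \bigm| \{i \mid x_i\neq\pm1\}\in K\bigr\}.
    \]
    The group $\Z_2^m$ acts on it by changing the signs of the coordinates, and $\RZ_{K\ast K'}=\RZ_K\times\RZ_{K'}$. If $K$ consists of two points, then $\RZ_K$ is a circle. If $K$ is a cycle of length $\ell$, then $\RZ_K$ is the closed orientable surface of genus $1+(\ell-4)2^{\ell-3}$. We refer to \cite{BP15} for these facts.

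    Now let $K$ be the simplicial sphere dual to a simple $d$-polytope $P$, so that the vertices of $K$ are the facets of $P$. A $(d\times m)$-matrix $\Lambda=(\lambda(1)\;\dotsb\;\lambda(m))$ over $\Z_2$ is \emph{characteristic} if the columns indexed by each face of $K$ are linearly independent. In that case $\ker\Lambda$ acts freely on $\RZ_K$, and
    \[
        M(K,\Lambda)=\RZ_K/\ker\Lambda
    \]
    is a small cover over $P$. Every small cover over $P$ has this form \cite{DJ91}.

    We identify each subset of $[m]$ with its indicator vector in $\Z_2^m$, so that addition is the symmetric difference. The row space of $\Lambda$ satisfies $\row\Lambda=(\ker\Lambda)^\perp$. By \cite{NN05}, $M(K,\Lambda)$ is orientable if and only if $[m]\in\row\Lambda$. Let $W$ be the right-angled Coxeter group generated by involutions $s_1,\dotsc,s_m$, in which $s_i$ and $s_j$ commute whenever $\{i,j\}\in K$. By \cite{DJ91},
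    \begin{equation}\label{eqn:pi1}
        \pi_1(M(K,\Lambda))\cong\ker\bigl(W\to\Z_2^d,\ s_i\mapsto\lambda(i)\bigr).
    \end{equation}

    \begin{definition}[\cite{Ch26b}]\label{def:fc}
        The small cover $M(K,\Lambda)$ is \emph{factor-compatible} if $K$ can be written as a join of cycles whose vertex sets all belong to $\row\Lambda$.
    \end{definition}

    The complex $K$ is a join of cycles exactly when $P$ is combinatorially a product of polygons. If there are several square factors, then there are several such decompositions of $K$. Choosing one is the regrouping of squares which is allowed in \cite[Definition~3.1]{Ch26b}.

    \begin{theorem}[{\cite[Theorem~3.4 and Proposition~4.1]{Ch26b}}]\label{thm:choi}
        Let $M$ be a small cover over a product of polygons.
        \begin{enumerate}
            \item If $M$ is factor-compatible, then it is diffeomorphic to a smooth complex projective variety.
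            \item If one of the polygons is a triangle, then $M$ is not cohomologically symplectic.
        \end{enumerate}
    \end{theorem}

\section{Weights in the cohomology of $\RZ_K$}\label{sec:weights}
    In this section $K$ is an arbitrary simplicial complex. All cohomology groups have real coefficients, and we abbreviate $H^\ast(\RZ_K)$ to $H^\ast$. For $\omega\subseteq[m]$, let $H^\ast_\omega$ be the subspace on which each $g\in\Z_2^m$ acts by $(-1)^{\omega\cdot g}$. Its elements are said to have \emph{weight} $\omega$. Every invariant subspace of $H^\ast$ is the sum of its weight spaces, and weights add under the cup product.

    The following is the form, for a single character, of the cohomology formula of Suciu--Trevisan \cite{ST12} and Choi--Park \cite{CP17}. The cochain model in its proof is due to Cai \cite{Cai17}; see also \cite{CP20}.

    \begin{theorem}\label{thm:weights}
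        For all $\omega\subseteq[m]$ and all $p$, one has $H^p_\omega\cong\widetilde H^{p-1}(K_\omega)$. The cohomology of a small cover $M(K,\Lambda)$ is the sum of the spaces $H^\ast_\omega$ with $\omega\in\row\Lambda$.
    \end{theorem}
    \begin{proof}
        The cellular cochains of the $i$-th interval $[-1,1]$ have a basis $1,t_i,u_i$, where the sign change fixes $1$ and negates both $t_i$ and $u_i=dt_i$. So the cochains of $\RZ_K$ of weight $\omega$ have the basis $\prod_{i\in\sigma}u_i\prod_{i\in\omega\setminus\sigma}t_i$, indexed by $\sigma\in K_\omega$. They form the augmented cochain complex of $K_\omega$, shifted by one degree. The second assertion follows by the transfer.
    \end{proof}

    For $I\subseteq[m]$, the coordinate projection $\RZ_K\to\RZ_{K_I}$ is equivariant. It has a section, obtained by setting the other coordinates equal to $1$. By Theorem~\ref{thm:weights}, it therefore identifies $H^\ast(\RZ_{K_I})$ with the subring
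    \[
        H^\ast_{\subseteq I}=\bigoplus_{\omega\subseteq I}H^\ast_\omega .
    \]

    Let $\hK$ be the flag complex with the same edges as $K$. The subcomplex $\RZ_K\subseteq\RZ_{\hK}$ contains every cube of dimension at most two. Hence restriction is an equivariant isomorphism
    \begin{equation}\label{eqn:flag}
        H^1(\RZ_{\hK})\cong H^1 .
    \end{equation}

    A \emph{non-edge} of $K$ is a pair $\{a,b\}\notin K$. The non-edges form a graph on $[m]$, and we call the vertex sets of its connected components the \emph{blocks} of $K$. A vertex which lies on no non-edge is \emph{universal}; the universal vertices are the blocks of size one. Vertices in different blocks are adjacent in $K$. Thus $\hK$ is the join of the complexes $\hK_I$ over all blocks $I$, and $K_\omega$ is connected as soon as $\omega$ meets two blocks. By Theorem~\ref{thm:weights},
    \begin{equation}\label{eqn:blocks}
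        H^1=\bigoplus_{I}H^1_{\subseteq I},
    \end{equation}
    where $I$ runs over the blocks of size at least two.

    For a non-edge $\{a,b\}$, let $e_{ab}\in H^1$ be the pull-back of a generator of the first cohomology of the circle $\RZ_{K_{\{a,b\}}}$. It spans $H^1_{\{a,b\}}$. The next lemma is a special case of the product formula of \cite{CP20}. We include a direct proof.

    \begin{lemma}\label{lem:overlap}
        Let $\{a,b\}$ be a non-edge and let $y\in H^\ast_\omega$. If $e_{ab}\,y\neq0$, then $\omega$ contains neither $a$ nor $b$.
    \end{lemma}
    \begin{proof}
        Suppose that $a\in\omega$. Cover $\RZ_K$ by the open sets $U=\{|x_a|<1\}$ and $U'=\{x_a\neq0\}$. The $a$-th sign change negates $y$ and fixes the set $\{x_a=0\}$ pointwise, so $y$ vanishes on this set. Since this set is a deformation retract of $U$, the class $y$ vanishes on $U$. The projection of $U'$ to the circle $\RZ_{K_{\{a,b\}}}$ is not onto, so $e_{ab}$ vanishes on $U'$. Hence $e_{ab}\,y=0$. The case $b\in\omega$ is the same.
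    \end{proof}

\section{Classes of degree one on a K\"ahler manifold}\label{sec:kahler}
    Let $N$ be a compact connected K\"ahler manifold of complex dimension $n$, with K\"ahler form $\kappa$. Every $x\in H^1(N)$ is the class of $\alpha+\bar\alpha$ for a unique holomorphic one-form $\alpha$. If $\alpha\neq0$, then
    \begin{equation}\label{eqn:positive}
        \int_N i\,\alpha\wedge\bar\alpha\wedge\kappa^{n-1}>0 .
    \end{equation}
    The two lemmas of this section are variants of Catanese's results \cite{Cat91} that the cohomology ring detects irrational pencils and the Albanese dimension. The first rests on the Castelnuovo--de Franchis theorem.

    \begin{theorem}[See \cite{Cat91} or {\cite[Chapter~2]{ABCKT}}]\label{thm:cdf}
        Let $\alpha$ and $\beta$ be linearly independent holomorphic one-forms on $N$ with $\alpha\wedge\beta=0$. Then there is a surjective holomorphic map with connected fibers from $N$ to a compact Riemann surface $C$ of genus at least two, such that $\alpha$ and $\beta$ are pull-backs of holomorphic one-forms on $C$.
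    \end{theorem}

    For a subspace $E\subseteq H^1(N)$, we write $E\cdot E$ for the span of the products of two elements of $E$.

    \begin{lemma}\label{lem:pencil}
        Let $x,y\in H^1(N)$ be linearly independent with $xy=0$. Then $x$ and $y$ lie in a subspace $E\subseteq H^1(N)$ with the following properties.
        \begin{enumerate}
            \item $\dim E\geq4$, $\dim(E\cdot E)=1$, and the pairing $E\times E\to E\cdot E$ is nondegenerate.
            \item If $0\neq x'\in E$, $y'\in H^1(N)$ and $x'y'=0$, then $y'\in E$.
            \item If a subspace $E'\subseteq H^1(N)$ satisfies $\dim E'\geq3$, $\dim(E'\cdot E')\leq1$ and $E'\cap E\neq0$, then $E'\subseteq E$.
            \item A holomorphic automorphism of $N$ which preserves $E\cdot E$ acts on it by a positive scalar.
        \end{enumerate}
    \end{lemma}
    \begin{proof}
        Write $x=[\alpha+\bar\alpha]$ and $y=[\beta+\bar\beta]$. The $(2,0)$-component of $xy=0$ gives $\alpha\wedge\beta=0$. If $\beta=c\alpha$, then $xy=(\bar c-c)[\alpha\wedge\bar\alpha]$, so $c$ is real by \eqref{eqn:positive}. This contradicts the independence of $x$ and $y$. Thus Theorem~\ref{thm:cdf} gives a map $f\colon N\to C$, and we put $E=f^\ast H^1(C)$.

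        By \eqref{eqn:positive}, $f^\ast$ is injective on $H^2(C)$, and (1) follows from Poincar\'e duality on $C$. The line $E\cdot E$ is spanned by $[i\,\alpha\wedge\bar\alpha]$. For a holomorphic automorphism $g$, inequality \eqref{eqn:positive} holds for both $\alpha$ and $g^\ast\alpha$. This proves (4).

        For (2), we may assume that $x'$ and $y'$ are independent. The argument above gives a second map $f'\colon N\to C'$ with $x',y'\in f'^\ast H^1(C')$. The nonzero holomorphic one-form corresponding to $x'$ is a pull-back under both $f$ and $f'$. It vanishes on a general fiber of $f$, which is a connected manifold, so $f'$ is constant on that fiber. The image of $(f,f')$ in $C\times C'$ is therefore an irreducible curve of degree one over $C$, that is, the graph of a holomorphic map $C\to C'$. Hence $f'$ factors through $f$, and $y'\in E$.

        For (3), take $0\neq x'\in E'\cap E$ and any $z\in E'$. The equations $x'y'=0$ and $y'z=0$ impose at most two linear conditions on $y'\in E'$, so they have a nonzero solution. Applying (2) twice, we get $y'\in E$ and then $z\in E$.
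    \end{proof}

    \begin{lemma}\label{lem:albanese}
        Suppose that $H^1(N)\neq0$, and let $A^\ast\subseteq H^\ast(N)$ be the subalgebra generated by $H^1(N)$. There is an integer $k\geq1$ such that $\dim A^{2k}=1$ and $xA^{2k-1}\neq0$ for every nonzero $x\in H^1(N)$.
    \end{lemma}
    \begin{proof}
        Let $f\colon N\to\Alb(N)$ be the Albanese map. Its image $Z$ is an irreducible compact analytic set; let $k\geq1$ be its complex dimension. The algebra $A^\ast$ is the image of $f^\ast$. Since $f^\ast$ factors through $H^\ast(Z)$ and $H^{2k}(Z)\cong\R$, we have $\dim A^{2k}\leq1$.

        Let $x=[\alpha+\bar\alpha]\neq0$ and put $x'=[i\bar\alpha-i\alpha]\in H^1(N)$, so that $xx'=2[i\,\alpha\wedge\bar\alpha]$. Let $\eta$ be a translation-invariant K\"ahler form on $\Alb(N)$. The form
        \[
            i\,\alpha\wedge\bar\alpha\wedge f^\ast\eta^{k-1}\wedge\kappa^{n-k}
        \]
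        is nonnegative. It is positive on the dense open set where $\alpha\neq0$ and $df$ has rank $k$. Hence $xx'[f^\ast\eta]^{k-1}$ is a nonzero element of $xA^{2k-1}\subseteq A^{2k}$.
    \end{proof}

\section{Complexes with the cohomology of a K\"ahler manifold}\label{sec:structure}
    Throughout this section, $K$ is a simplicial complex on $[m]$ such that the graded algebra $H^\ast=H^\ast(\RZ_K)$ is isomorphic to $H^\ast(N)$ for a compact K\"ahler manifold $N$. We fix an isomorphism and identify the two algebras. The group $\Z_2^m$ acts on $H^\ast$ by algebra automorphisms. We do not assume that it acts on $N$ or that it preserves the Hodge decomposition.

    We begin by determining the edges of $K$.

    \begin{proposition}\label{prop:block}
        Let $I$ be a block with $|I|\geq3$. Then $K_I$ is a cycle of length at least five. Moreover, if $g\in\Z_2^m$ acts on $H^\ast$ as some holomorphic automorphism of $N$ does, then $I\cdot g=0$ in $\Z_2$.
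    \end{proposition}
    \begin{proof}
        Let $\{a,b\}$ and $\{a,c\}$ be distinct non-edges. The classes $e_{ab}$ and $e_{ac}$ are independent, since their weights differ, and $e_{ab}e_{ac}=0$ by Lemma~\ref{lem:overlap}. The block $I$ contains such a pair of non-edges. Let $E$ be the subspace which Lemma~\ref{lem:pencil} provides for this pair. Any two non-edges in $I$ are connected by a chain of non-edges in which consecutive members share a vertex. So Lemma~\ref{lem:pencil}(2) shows that
        \[
            e_{ab}\in E\quad\text{for every non-edge }\{a,b\}\subseteq I .
        \]

        For $h\in\Z_2^m$, the subspace $hE$ contains $he_{ab}=\pm e_{ab}$, and hence $hE\subseteq E$ by parts (1) and (3) of Lemma~\ref{lem:pencil}. Thus $E$ is invariant. It is the sum of its weight spaces, and the line $E\cdot E$ has a weight, say $\theta$.

        We claim that $\theta=I$. Let $\{a,b\}\subseteq I$ be a non-edge. By nondegeneracy, there is a class $y\in E$ of some weight $\omega$ with $e_{ab}\,y\neq0$. By Lemma~\ref{lem:overlap}, $\theta$ is the disjoint union of $\{a,b\}$ and $\omega$. Every vertex of $I$ lies on a non-edge, so $I\subseteq\theta$. As $|I|\geq3$, the set $\omega=\theta\setminus\{a,b\}$ meets $I$. By \eqref{eqn:blocks} it is then contained in $I$, which proves the claim.

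        By \eqref{eqn:flag}, the nonzero class $e_{ab}\,y$ is the restriction of a class of weight $I$ in $H^2(\RZ_{\hK})$. Therefore $\widetilde H^1(\hK_I)\neq0$. Choose a shortest closed edge path in $\hK_I$ which is nonzero in real homology, and let $J\subseteq I$ be its vertex set. This path is simple and has no chord, since otherwise it would be a sum of two shorter ones. It has length at least four, because $\hK$ is flag. Hence $K_J$ is a cycle, and $H^\ast_{\subseteq J}$ is the cohomology of a closed orientable surface whose top class has weight $J$.

        If $|J|=4$, then $H^1_{\subseteq J}$ is spanned by the classes of the two non-edges in $J$, so it lies in $E$. If $|J|\geq5$, then $\dim H^1_{\subseteq J}\geq10$, and it lies in $E$ by Lemma~\ref{lem:pencil}(3). In both cases the top class of the surface spans $E\cdot E$. Thus $J=\theta=I$. The length is not four, since the two non-edges of a square do not form a connected graph.

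        Finally, $g$ acts on $E\cdot E$ by $(-1)^{I\cdot g}$. So the last assertion follows from Lemma~\ref{lem:pencil}(4).
    \end{proof}

    \begin{remark}
        When $\RZ_K$ is homotopy equivalent to $N$, the first assertion can also be deduced from the theorem of Py \cite{Py13} quoted in the introduction. The proof above uses only the cohomology ring.
    \end{remark}

    Let $V$ be the set of non-universal vertices of $K$. By Proposition~\ref{prop:block}, each block $I\subseteq V$ spans either two points or a cycle of length at least five. In both cases $K_I=\hK_I$. Hence $\hK_V$ is a join of spheres, and
    \[
        Y:=\RZ_{\hK_V}=\prod_{I}Y_I,\qquad Y_I=\RZ_{K_I},
    \]
    is a product of circles and closed orientable surfaces of positive genus. So far we know only that $K_V$ contains the edges of $\hK_V$. We now show that it contains all the faces.

    \begin{proposition}\label{prop:flag}
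        One has $K_V=\hK_V$.
    \end{proposition}
    \begin{proof}
        We may assume that $V\neq\varnothing$. Let $p\colon\RZ_K\to\RZ_{K_V}\subseteq Y$ be the coordinate projection. It induces an isomorphism on first cohomology by \eqref{eqn:flag} and \eqref{eqn:blocks}. Since $H^\ast(Y)$ is generated in degree one, the algebra of Lemma~\ref{lem:albanese} is $A^\ast=p^\ast H^\ast(Y)$. The line $A^{2k}$ is invariant under $\Z_2^m$, so it has a weight $\omega\subseteq V$.

        Let $I\subseteq V$ be a block and let $\{a,b\}\subseteq I$ be a non-edge. We regard $e_{ab}$ as a class on $Y_I$. By Lemma~\ref{lem:albanese} and the K\"unneth formula, there are homogeneous weight vectors $y\in H^\ast(Y_I)$ and $z\in H^\ast(\prod_{I'\neq I}Y_{I'})$ such that
        \[
            0\neq p^\ast(e_{ab}\,y\otimes z)\in A^{2k}.
        \]
        The weight of $z$ is disjoint from $I$, so the weight of $e_{ab}\,y$ is $\omega\cap I$. On the other hand, $Y_I$ is a circle or a surface, so $e_{ab}\,y$ is a multiple either of $e_{ab}$ or of the top class of $Y_I$. Therefore
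        \[
            \omega\cap I=\{a,b\}\quad\text{or}\quad\omega\cap I=I .
        \]
        If $|I|=2$, the two alternatives agree. If $|I|\geq5$, then $I$ contains two different non-edges, and the first alternative cannot hold for both. Hence $I\subseteq\omega$ for every block $I\subseteq V$, that is, $\omega=V$.

        Since $\hK_V$ is a sphere, Theorem~\ref{thm:weights} shows that the only classes of weight $V$ on $Y$ are those of top degree. So $p^\ast$ is nonzero in the top degree of the closed connected manifold $Y$, and $p$ must be onto. Its image is $\RZ_{K_V}$, which gives $K_V=\hK_V$.
    \end{proof}

    It remains to take a holomorphic group action into account.

    \begin{theorem}\label{thm:structure}
        Let $K$ be a simplicial complex on $[m]$, let $V$ be its set of non-universal vertices, and let $G$ be a subgroup of $\Z_2^m$. Suppose that $G$ acts holomorphically on a compact K\"ahler manifold $N$, and that there is a $G$-equivariant isomorphism of graded algebras $H^\ast(\RZ_K)\cong H^\ast(N)$. Then $K_V$ is a (possibly empty) join of cycles of length at least four, whose vertex sets all belong to $G^\perp$.
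    \end{theorem}
    \begin{proof}
        By Propositions~\ref{prop:block} and~\ref{prop:flag}, $K_V$ is the join of cycles $K_{I_1},\dotsc,K_{I_r}$ of length at least five and of two-point complexes $K_{S_1},\dotsc,K_{S_q}$. Moreover $I_j\in G^\perp$ for all $j$. We have to group the sets $S_j$ in pairs.

        The identification $H^1(N)\cong H^{1,0}(N)$ gives $H^1$ a complex structure which commutes with $G$. So every character $G\to\{\pm1\}$ has even multiplicity in $H^1$. Since $I_j\in G^\perp$, the cup product is a $G$-invariant symplectic form on $H^1_{\subseteq I_j}$. The eigenspaces of different characters are orthogonal for this form, so each of them has even dimension as well. By \eqref{eqn:blocks}, every character of $G$ has even multiplicity in
        \[
            H^1_{S_1}\oplus\dotsb\oplus H^1_{S_q},
        \]
        which is a sum of $q$ lines. Hence the $S_j$ can be partitioned into pairs $\{S,S'\}$ whose members define the same character of $G$. For such a pair, $S\cup S'\in G^\perp$ and $K_S\ast K_{S'}$ is a cycle of length four.
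    \end{proof}

    For trivial $G$, we obtain the following criterion. Its ``if'' part holds because a product of closed orientable surfaces is K\"ahler.

    \begin{corollary}
        Let $K$ be a simplicial complex without universal vertices. Then $\RZ_K$ has the real cohomology ring of a compact K\"ahler manifold if and only if $K$ is a join of cycles. \qed
    \end{corollary}

\section{Classification of K\"ahler small covers}\label{sec:classification}
    Let $K$ be dual to a simple polytope $P$. The universal vertices of $K$ are the facets of $P$ which meet every other facet. The next lemma shows what happens if a K\"ahler small cover has such a facet.

    \begin{lemma}\label{lem:dichotomy}
        Suppose that a small cover $M=M(K,\Lambda)$ is homotopy equivalent to a compact K\"ahler manifold, and let $D$ be the set of universal vertices of $K$.
        \begin{enumerate}
            \item If $D=\varnothing$, then $M$ is factor-compatible.
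            \item If $D\neq\varnothing$, then $|D|\geq4$ and $\pi_1(M)$ has an element of order two.
        \end{enumerate}
    \end{lemma}
    \begin{proof}
        The manifold $M$ is orientable and has even dimension, say $2n$. Put $G=\ker\Lambda$, and pull the $G$-covering $\RZ_K\to M$ back to the K\"ahler manifold. This gives a compact K\"ahler manifold $N$ with a holomorphic $G$-action, and a $G$-equivariant map $N\to\RZ_K$ which is a homotopy equivalence. By Theorem~\ref{thm:structure}, the full subcomplex on $V=[m]\setminus D$ is a join of $s\geq0$ cycles whose vertex sets lie in $G^\perp=\row\Lambda$. This proves (1).

        Suppose that $D\neq\varnothing$. Then the $(2s-1)$-sphere $K_V$ is a proper subcomplex of the $(2n-1)$-sphere $K$, so $s<n$. Let $\sigma$ be a maximal face of $K_V$; it has $2s$ vertices. The link of $\sigma$ in $K$ is a sphere of dimension $2(n-s)-1$, and its vertices lie in $D$ by the maximality of $\sigma$. Consequently,
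        \begin{equation}\label{eqn:D}
            |D|\geq2(n-s)+1\geq3 .
        \end{equation}
        The set $\sigma\cup D$ thus has more than $2n$ elements, so it has a nonempty subset $\tau$ with $\sum_{i\in\tau}\lambda(i)=0$. Any two vertices of $\sigma\cup D$ are adjacent. Hence $\prod_{i\in\tau}s_i$ is an element of order two in $W$, and it lies in $\pi_1(M)$ by \eqref{eqn:pi1}.

        Finally, suppose that $|D|=3$. By \eqref{eqn:D}, $n-s=1$ and the link of $\sigma$ is the cycle on the three vertices of $D$. Their columns give three pairwise independent vectors in
        \[
            \Z_2^{2n}/\langle\lambda(i)\mid i\in\sigma\rangle\cong\Z_2^2,
        \]
        and the sum of these three vectors is zero. So $D\cup\sigma'\in\ker\Lambda$ for some $\sigma'\subseteq\sigma$. But $V\in\row\Lambda$, and $[m]\in\row\Lambda$ by orientability, so $D\in\row\Lambda$. This is a contradiction, because $D\cdot(D\cup\sigma')=3$ is odd.
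    \end{proof}

    \begin{theorem}\label{thm:classification}
        Let $M$ be a small cover over a simple polytope $P$, and assume at least one of the following:
        \begin{enumerate}[\upshape(a)]
            \item $\pi_1(M)$ is torsion-free, as is the case when $M$ is aspherical;
            \item at most three facets of $P$ meet every other facet;
            \item $P$ is a product of polygons.
        \end{enumerate}
        Then the following are equivalent.
        \begin{enumerate}
            \item $M$ is diffeomorphic to a smooth complex projective variety.
            \item $M$ admits a K\"ahler structure.
            \item $M$ is homotopy equivalent to a compact K\"ahler manifold.
            \item $P$ is combinatorially a product of polygons, and $M$ is factor-compatible.
        \end{enumerate}
    \end{theorem}
    \begin{proof}
        The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, and $(4)\Rightarrow(1)$ is Theorem~\ref{thm:choi}(1). Assume (3). By Lemma~\ref{lem:dichotomy}(1), it is enough to show that $K$ has no universal vertex. Under (a) or (b), this follows from Lemma~\ref{lem:dichotomy}(2). Under (c), a universal vertex can only come from a triangle factor. Since (3) makes $M$ cohomologically symplectic, Theorem~\ref{thm:choi}(2) excludes such a factor.
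    \end{proof}

    For real loci of toric manifolds, only squares can occur.

    \begin{corollary}\label{cor:toric}
        Let $M$ be the real locus of a smooth projective toric variety, and assume that it satisfies one of the conditions {\upshape(a)--(c)}. Then $M$ is homotopy equivalent to a compact K\"ahler manifold if and only if it is a K\"ahler real Bott manifold.
    \end{corollary}
    \begin{proof}
        Here $\Lambda$ is the reduction mod $2$ of the matrix of primitive ray generators of the fan. Suppose that $M$ is homotopy equivalent to a compact K\"ahler manifold. By Theorem~\ref{thm:classification}, $M$ is K\"ahler and factor-compatible. Let $I\in\row\Lambda$ be the vertex set of one of the cycles, and let $\sigma$ be a maximal face of the join of the others. Modulo the rays of $\sigma$, the rays of $I$ form a smooth complete fan of dimension two. If $|I|\geq5$, one of its primitive generators is the sum of its two neighbors \cite[Section~2.5]{Ful93}. This gives an element of $\ker\Lambda$ which meets $I$ in exactly three vertices, contradicting $I\in\row\Lambda$. Triangles do not occur, by Theorem~\ref{thm:choi}(2). So all the cycles have length four, and $P$ is combinatorially a cube. The converse is trivial.
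    \end{proof}

    The next example shows that, in contrast with Ishida's theorem, being cohomologically symplectic cannot be added to the list in Theorem~\ref{thm:classification} in any dimension $2n\geq4$.

    \begin{example}
        Let $K$ be the join of the cycles $(1,2,\dotsc,6)$ and $(7,8,9,10)$, and let
        \[
            \Lambda=\left(\begin{array}{cccccc|cccc}
                1&0&1&0&1&0&0&0&0&1\\
                0&1&0&1&0&1&0&0&0&0\\
                0&0&0&0&0&0&1&0&1&1\\
                0&0&0&0&0&0&0&1&0&1
            \end{array}\right).
        \]
        The sum of all rows is $[10]$, so $M=M(K,\Lambda)$ is orientable. The sum of the first and third rows is $\omega=\{1,3,5,7,9\}$, and $K_\omega$ is the complete bipartite graph with parts of sizes three and two. Hence $H^2(M)\neq0$ by Theorem~\ref{thm:weights}. By Poincar\'e duality, some class of degree two has nonzero square. Therefore the small cover $M\times T^{2n-4}$ is cohomologically symplectic for every $n\geq2$. It is even finitely covered by a product of Riemann surfaces. However, $\{1,\dotsc,6\}\notin\row\Lambda$, so it is not factor-compatible. By Theorem~\ref{thm:classification}, it is not homotopy equivalent to any compact K\"ahler manifold.
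    \end{example}

    We end with an instance of the case which Theorem~\ref{thm:classification} does not cover.

    \begin{example}\label{ex:quadric}
        Take the cyclic $4$-polytope with vertices $1,\dotsc,7$. Add a vertex $8$ near the edge $12$, lying beyond exactly the facets $1234$, $1237$, $1245$ and $1256$. The boundary $K$ of the resulting polytope has the facets
        \begin{gather*}
            1267,\ 1347,\ 1457,\ 1567,\ 2345,\ 2356,\ 2367,\ 3456,\ 3467,\ 4567,\\
            1268,\ 1278,\ 1348,\ 1378,\ 1458,\ 1568,\ 2348,\ 2378,\ 2458,\ 2568,
        \end{gather*}
        and all eight vertices are universal. Label the nonzero vectors $v_1,\dotsc,v_7$ of $\Z_2^3$ so that the triples with sum zero are
        \[
            124,\ 136,\ 157,\ 235,\ 267,\ 347,\ 456.
        \]
        Put $v_8=0$ and $\lambda(i)=(1,v_i)$. Four columns are dependent only if they form one of these triples together with $8$, or the complement of such a triple in $[7]$. No facet has either form, so $\Lambda$ is characteristic.

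        The small cover $M(K,\Lambda)$ is orientable. Its fundamental group is $\Z_2^4$ by \eqref{eqn:pi1}, and its Euler characteristic is $16-8\cdot8+4\cdot28-2\cdot40+20=4$. So it has the Betti numbers of $\C P^1\times\C P^1$. Its signature is zero, because the reflection in a facet reverses the orientation. A K\"ahler surface homotopy equivalent to it would be a fake quadric with finite fundamental group. We do not know whether such a surface exists.
    \end{example}

\begin{thebibliography}{99}

\bibitem{ABCKT}
J.~Amor\'os, M.~Burger, K.~Corlette, D.~Kotschick and D.~Toledo, \emph{Fundamental groups of compact K\"ahler manifolds}, Math. Surveys Monogr. 44, Amer. Math. Soc., 1996.

\bibitem{BP15}
V.~M. Buchstaber and T.~E. Panov, \emph{Toric topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem{Cai17}
L.~Cai, \emph{On products in a real moment-angle manifold}, J. Math. Soc. Japan \textbf{69} (2017), 503--528.

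\bibitem{Cat91}
F.~Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. \textbf{104} (1991), 263--289.

\bibitem{Ch26a}
S.~Choi, \emph{Symplectic small covers in dimension four}, arXiv:2605.01275.

\bibitem{Ch26b}
S.~Choi, \emph{Symplectic and projective small covers over products of polygons}, arXiv:2605.22554.

\bibitem{CP17}
S.~Choi and H.~Park, \emph{On the cohomology and their torsion of real toric objects}, Forum Math. \textbf{29} (2017), 543--553.

\bibitem{CP20}
S.~Choi and H.~Park, \emph{Multiplicative structure of the cohomology ring of real toric spaces}, Homology Homotopy Appl. \textbf{22} (2020), 97--115.

\bibitem{DJ91}
M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{DPS09}
A.~Dimca, \c{S}.~Papadima and A.~I. Suciu, \emph{Topology and geometry of cohomology jump loci}, Duke Math. J. \textbf{148} (2009), 405--457.

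\bibitem{Ful93}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton Univ. Press, 1993.

\bibitem{Ish11}
H.~Ishida, \emph{Symplectic real Bott manifolds}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3009--3014.

\bibitem{NN05}
H.~Nakayama and Y.~Nishimura, \emph{The orientability of small covers and coloring simple polytopes}, Osaka J. Math. \textbf{42} (2005), 243--256.

\bibitem{Py13}
P.~Py, \emph{Coxeter groups and K\"ahler groups}, Math. Proc. Cambridge Philos. Soc. \textbf{155} (2013), 557--566.

\bibitem{ST12}
A.~I. Suciu and A.~Trevisan, \emph{Real toric varieties and abelian covers of generalized Davis--Januszkiewicz spaces}, preprint, 2012.

\end{thebibliography}

\end{document}
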